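# Counting the Instabilities of Harmonically Trapped Two-Component Solitary Waves: A Square-Root Law in the Near-Linear Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the states $(m,n)$, $m\le n$, of two coupled one-dimensional nonlinear Schrödinger equations in a parabolic trap. These states bifurcate from oscillator eigenfunctions with $m$ and $n$ nodes, and the Hamiltonian-Krein index allows them $m+n$ quartets of unstable eigenvalues. We prove that near the linear limit the true number is at most $C\sqrt n$, with one constant $C$ for all positive couplings and amplitudes. For fixed couplings and amplitudes we determine its asymptotics in every regime. It is asymptotic to $\kappa(\sqrt m+\sqrt n)$ when $n-m\gg\sqrt n$ and to $\kappa\sqrt n$ when $n-m\ll\sqrt n$, where $\kappa\approx1.7$ is a universal constant defined through the Bessel function $K_0$. An explicit $4\times4$ matrix governs the crossover. Consequently, a given mixture has only finitely many states that are spectrally stable near the linear limit.

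## I. Introduction

Coupled nonlinear Schrödinger (NLS) equations with a parabolic potential are the standard mean-field model of an elongated mixture of Bose-Einstein condensates. They support dark-bright and dark-dark solitons and a hierarchy of higher excited states, which can be continued from the linear limit [1,2]. The spectrum of the harmonic oscillator is equally spaced, so every mode of negative energy starts out in resonance with a mode of positive energy. The basic stability question is how many of these resonances produce an instability.

For one component, Zezyulin, Alfimov, Konotop and Pérez-García [3] reduced this question to $2\times2$ matrices. They evaluated the matrices for up to six nodes and conjectured instability for two or more nodes. The two-component theory is due to Xu, Kevrekidis and Kapitula [1], who constructed the states $(m,n)$ and computed their Hamiltonian-Krein index $2(m+n)$. This bounds the number $N(m,n)$ of unstable quartets by $m+n$. They also derived the reduced eigenvalue problem, analyzed it for $m,n\le2$, and proposed $m+n-1$ as the exact upper bound when $m>0$. More recently, Liu, Du and Zhao [4] studied demixing thresholds and growth rates of states whose components share one profile. We are not aware of earlier work that determines the order of growth of $N$.

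Our aim is to find this growth. We show that

$$N(m,n)\le C\sqrt n\qquad(0\le m\le n),$$

with an absolute constant $C$. For large $n$, therefore, no tuning of the parameters brings the count near $m+n-1$. For fixed parameters and $n\to\infty$ we prove

$$N(m,n)\sim\begin{cases}\kappa(\sqrt m+\sqrt n),&(n-m)/\sqrt n\to\infty,\\ \kappa_\delta\sqrt n,&(n-m)/\sqrt n\to\delta\in(0,\infty),\\ \kappa\sqrt n,&(n-m)/\sqrt n\to0.\end{cases}$$

Here $\kappa$ does not depend on the parameters, and $\kappa_\delta>0$ is given by an explicit integral. As in [1], the near-linear limit is taken first, with $(m,n)$ fixed.

The paper is organized as follows. Section II sets up the model and its stationary states. Section III recalls the reduced eigenvalue problem of [1] and estimates its entries. Section IV proves the uniform bound and then treats the three regimes. Section V contains conclusions and open problems.

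## II. Theoretical Setup and Existence Results

We use the scaled system of [1],

$$\mathrm i\,\partial_t\psi_j=(H-\mu_j)\psi_j+\epsilon\sum_{k=1}^2g_{jk}|\psi_k|^2\psi_j,\qquad H=-\tfrac12\partial_{xx}+\tfrac12\Omega^2x^2,\tag{1}$$

with $g_{jk}=g_{kj}>0$ and $0<\epsilon\ll1$. Let $u_p$ be the normalized Hermite functions, so that $Hu_p=\Omega(p+\frac12)u_p$. With $\beta=\sqrt{\Omega/2\pi}$, define the $\Omega$-independent numbers

$$I^\ell_{p,q}=\beta^{-1}\int_{\mathbb R}u_pu_{p+\ell}u_qu_{q+\ell}\,dx,\qquad B_{p,q}=I^0_{p,q},\qquad A_p=B_{p,p}.$$

Note that $I^\ell_{p,p}=B_{p,p+\ell}$.

Fix node numbers $n_1=m\le n_2=n$ and amplitudes $a_1=a>0$, $a_2=b>0$. We write $d=n-m$ and $\bar j=3-j$. Seek real stationary solutions $\psi_j=a_ju_{n_j}+\varphi_j$ with $\varphi_j\perp u_{n_j}$.

The domain of $H$ embeds in $L^\infty$, so the stationary equations are analytic on it. At $\epsilon=0$ their derivative in $(\varphi_j,\mu_j)$ is invertible. The implicit function theorem gives a branch that is analytic in $(\epsilon,a,b)$, with

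$$\psi_j=a_ju_{n_j}+O(\epsilon),\qquad \mu_j=\Omega(n_j+\tfrac12)+\epsilon\beta\sum_kg_{jk}a_k^2B_{n_j,n_k}+O(\epsilon^2).\tag{2}$$

This is the state $(m,n)$ of [1], parametrized by its amplitudes.

Throughout, $C$ and $c$ denote positive absolute constants, $\gamma$ is Euler's constant, $\Psi=\Gamma'/\Gamma$, and $\log_+=\max(\log,0)$.

## III. Spectral Stability

Perturbations $e^{\lambda t}v_j+e^{\lambda^*t}w_j^*$ lead to the eigenvalue problem

$$J\mathcal L\xi=\omega\xi,\qquad\omega=\mathrm i\lambda,\qquad\xi=(v_1,w_1,v_2,w_2)^T,\qquad J=\mathrm{diag}(1,-1,1,-1).$$

The $v_j$-component of $\mathcal L\xi$ is

$$\Big(H-\mu_j+\epsilon\sum_kg_{jk}\psi_k^2\Big)v_j+\epsilon\sum_kg_{jk}\psi_j\psi_k(v_k+w_k),$$

and the $w_j$-component is obtained by interchanging $v$ and $w$. The spectrum is discrete and is invariant under $\omega\mapsto-\omega$ and $\omega\mapsto\omega^*$. Instability corresponds to nonreal $\omega$.

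### A. The unperturbed spectrum and its Krein signature

At $\epsilon=0$ the operator $J\mathcal L$ is self-adjoint with spectrum $\Omega\mathbb Z$. For $\ell\ge1$, the eigenspace of $\ell\Omega$ has a basis labeled by pairs $(j,s)$:

- $(j,+)$ is $u_{n_j+\ell}$ in the slot $v_j$;
- $(j,-)$ is $u_{n_j-\ell}$ in the slot $w_j$, and is present only if $\ell\le n_j$.

The form $\langle J\xi,\xi\rangle$ takes the value $s$ on the vector $(j,s)$.

The perturbation of $J\mathcal L$ is bounded, with norm $O(\epsilon)$. The spectrum therefore stays in clusters around $\Omega\mathbb Z$, and the Riesz projections change by $O(\epsilon)$ uniformly in $\ell$ [5]. For $\ell>n$, the form $J$ remains positive on the range of the projection, so that cluster remains real.

The cluster at the origin has multiplicity four and does not move. Indeed, the two gauge modes lie in the kernel. Differentiating the stationary equations in $a$ and $b$ gives two more independent vectors, which $J\mathcal L$ maps into the span of the gauge modes.

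For $1\le\ell\le n$, let $N_\ell$ be the number of eigenvalues near $\ell\Omega$ with $\operatorname{Im}\omega>0$, counted with multiplicity. These eigenvalues have convergent Puiseux expansions in $\epsilon$, so $N_\ell$ is constant for small $\epsilon>0$. Clearly $N_\ell\le2$. The number of unstable quartets near the linear limit is

$$N(m,n)=\sum_{\ell=1}^nN_\ell .$$

In the notation of [1], $N=k_{\rm c}/2$. We set $N_\ell=0$ for $\ell>n$.

### B. Reduced eigenvalue problem

In the projected basis, the $\ell$-th cluster is represented by $\ell\Omega+\epsilon\beta M_\ell+O(\epsilon^2)$. This matrix is self-adjoint for a form $J+O(\epsilon)$, where now $J=\mathrm{diag}(s)$. Up to the factor $\beta$, $M_\ell$ is the matrix $M_a$ or $M_b$ of [1].

Put $p_{j+}=n_j$ and $p_{j-}=n_j-\ell$. By (2), $M_\ell=JQ_\ell$, where the symmetric matrix $Q_\ell$ has diagonal entries

$$q_{js}(\ell)=g_{jj}a_j^2\big(2B_{n_j,n_j+s\ell}-A_{n_j}\big)+g_{12}a_{\bar j}^2\big(B_{n_{\bar j},n_j+s\ell}-B_{m,n}\big)\tag{3}$$

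and off-diagonal entries

$$(Q_\ell)_{js,ks'}=g_{jk}a_ja_k\,I^\ell_{p_{js},p_{ks'}}.\tag{4}$$

The difference $|p_{js}-p_{ks'}|$ will control the size of (4). Define

$$r_{1+}=r_{2-}=|d-\ell|,\qquad r_{1-}=r_{2+}=d+\ell .$$

The difference equals $\ell$ for the pair $(j,+),(j,-)$, equals $d$ for the pair $(j,s),(\bar j,s)$, and equals $r_{js}$ for the pair $(j,s),(\bar j,-s)$. The two indices of $B_{n_{\bar j},n_j+s\ell}$ in (3) also differ by $r_{js}$.

### C. Three criteria for the reduced matrices

Let $M=JQ$ with $Q$ real and symmetric, and let $\nu(M)$ be the number of its eigenvalues in the open upper half-plane. Call $M$ *regular* if $J$ is definite on the root space of every real eigenvalue. The following criteria adapt standard Krein theory [6] to our setting.

**Lemma III.1.**

(a) *Regularity and $\nu$ are preserved by small perturbations of a regular matrix and of its form that preserve self-adjointness. In particular, $N_\ell=\nu(M_\ell)$ if $M_\ell$ is regular. A matrix whose real eigenvalues are simple is regular.*

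(b) *Let $R_{js}=\sum_{(k,s')\ne(j,s)}(a_k/a_j)|(Q_\ell)_{js,ks'}|$. Then $N_\ell=0$ provided*

$$|q_{j+}+q_{k-}|>R_{j+}+R_{k-}\quad\text{for all labels }(j,+),(k,-)\text{ that are present.}\tag{5}$$

(c) *Consider a sequence $Q=\begin{pmatrix}Q'&E\\E^T&Q''\end{pmatrix}$ with $J=J'\oplus J''$. Suppose that $E$ is bounded, $Q'\le-T$ with $T\to\infty$, and $Q''\to Q_*$, where $J''Q_*$ has simple eigenvalues. Then eventually $JQ$ is regular and $\nu(JQ)=\nu(J''Q_*)$.*

*Proof.* (a) Spectral subspaces vary continuously. One on which the form is definite remains definite, so its eigenvalues remain real. An eigenvector of a simple real eigenvalue is $J$-orthogonal to all other root spaces, and hence cannot be $J$-neutral.

(b) Conjugate $M_\ell$ by $\mathrm{diag}(a_j)$. Condition (5) says that the Gershgorin discs of the $+$ rows are disjoint from those of the $-$ rows. This persists when the off-diagonal entries are multiplied by a factor in $[0,1]$. The two associated spectral subspaces are $J$-orthogonal, so $J$ is nondegenerate on each and has constant signature along the deformation. For the diagonal matrix both are definite. Thus $M_\ell$ is regular with real spectrum.

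(c) By the Schur complement formula,

$$\det(Q-\omega J)/\det(Q'-\omega J')\to\det(Q_*-\omega J'')$$

locally uniformly in $\omega$. The eigenvalues that stay bounded therefore converge to those of $J''Q_*$. They are simple and, by conjugation symmetry, are real exactly when their limits are.

The other eigenvalues tend to infinity. Their eigenvectors $(\xi',\xi'')$ satisfy $|\xi''|=o(|\xi'|)$, and so

$$\omega\langle J\xi,\xi\rangle=\langle Q\xi,\xi\rangle\le(-T+O(1))|\xi'|^2<0 .$$

Hence $\omega$ is real and $J$ is definite on its eigenspace. There are no Jordan chains, because a chain would start with a $J$-neutral eigenvector. ∎

### D. The overlap integrals

Let $c_i=4^{-i}\binom{2i}{i}$. Then $\sum c_iz^i=(1-z)^{-1/2}$. For $i\ge1$ we have $c_i\le(\pi i)^{-1/2}$ and $c_i=(\pi i)^{-1/2}(1+O(1/i))$.

We start from a formula with positive terms, obtained by the classical Fourier–Laguerre method. See [7] for a related evaluation by generating functions, and [8] for the special-function identities used below.

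**Lemma III.2.** *For $p\le q$ and $r=q-p$,*

$$I^\ell_{p,q}=c_{q+\ell}\sum_{i=0}^pc_ic_{i+r}\,e_i,\qquad e_i=\prod_{t=p-i+1}^{p}\frac{t}{t+\ell-\frac12}\;\prod_{t=p+1}^{q}\frac{\sqrt{t(t+\ell)}}{t+\ell-\frac12}.\tag{6}$$

*In particular, $B_{p,q}=\sum_{i=0}^pc_ic_{i+r}c_{p-i}$.*

*Proof.* Take $\Omega=1$ and put $W_k=(k+\ell)!/k!$. Up to a constant phase that depends only on $\ell$, the Fourier transform of $u_pu_{p+\ell}$ at frequency $\zeta>0$ is $W_p^{-1/2}y^{\ell/2}e^{-y/2}L_p^\ell(y)$, where $y=\zeta^2/2$. Plancherel's theorem gives

$$I^\ell_{p,q}=(\pi W_pW_q)^{-1/2}\int_0^\infty y^{\ell-1/2}e^{-y}L_p^\ell L_q^\ell\,dy .$$

Insert $L_p^\ell=\sum_kc_{p-k}L_k^{\ell-1/2}$. The polynomials $L_k^{\ell-1/2}$ are orthogonal for this weight, with squared norms $\sqrt\pi\,c_{k+\ell}W_k$. Therefore

$$I^\ell_{p,q}=(W_pW_q)^{-1/2}\sum_{k=0}^pc_{p-k}c_{q-k}c_{k+\ell}W_k .$$

Setting $k=p-i$ and writing the ratios as telescoping products gives (6). ∎

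We also need the partial sums

$$\pi\sum_{0\le i\le X}c_ic_{i+r}=\log(4X)-\Psi(r+\tfrac12)+O\Big(\frac{r+1}{X}\Big),\qquad X\ge1.\tag{7}$$

To obtain (7), use the logarithmic expansion of the hypergeometric function [8, 15.3.10]. As $z\uparrow1$ it gives

$$\pi\sum_ic_ic_{i+r}z^i=\pi c_r\,{}_2F_1(\tfrac12,r+\tfrac12;r+1;z)=\log\frac4{1-z}-\gamma-\Psi(r+\tfrac12)+o(1).$$

For $i\ge1$ we have $|\pi c_ic_{i+r}-1/i|\le C(r+1)/i^2$. Abel's theorem and comparison with the harmonic series now yield (7).

**Lemma III.3.** *Uniformly in $p\le q$, with $r=q-p$ and $\ell\ge2$,*

$$\pi^{3/2}\sqrt{q+1}\,B_{p,q}=\log\frac{q+1}{r+1}+O(1),\tag{8}$$

$$\pi^{3/2}\sqrt{q+\ell}\,I^\ell_{p,q}\le\log_+\frac{q+\ell}{\ell(r+1)}+C,\tag{9}$$

$$I^\ell_{p,q}\le C(\ell r)^{-1/2}\exp\Big(-\frac{\ell r}{4(q+\ell)}\Big)\qquad(r\ge1).\tag{10}$$

*Write $\widehat X=\pi^{3/2}\sqrt n\,X$. If $n\to\infty$, $p,q=n+O(\sqrt n)$ and $\ell/\sqrt n\to\sigma\in(0,\infty)$, then*

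$$\widehat B_{p,q}=\log(16n)-\Psi(r+\tfrac12)+o(1),\tag{11}$$

$$\widehat I^\ell_{p,q}=\begin{cases}K_0(\sigma\varrho/2)+o(1),&r/\sqrt n\to\varrho>0,\\ \log(4n/\ell)-\gamma-\Psi(r+\frac12)+o(1),&r/\sqrt n\to0.\end{cases}\tag{12}$$

*Proof.* Since $\sum_ic_ic_{p-i}=1$, the number $B_{p,q}$ is an average of values between $c_q$ and $c_r$. This proves (8) when $r>p$ or $q=0$. In the remaining cases write

$$\pi^{3/2}\sqrt p\,B_{p,q}=\pi\sum_{i\le p}c_ic_{i+r}+\pi\sum_{i\le p}c_ic_{i+r}\big(\sqrt{\pi p}\,c_{p-i}-1\big).$$

The terms of the last sum are $O\big((p(p-i+1))^{-1/2}\big)$, so that sum is bounded. If $p\to\infty$ and $r/p\to0$, dominated convergence shows that its contribution tends to

$$\int_0^1\big((1-y)^{-1/2}-1\big)\frac{dy}y=\log4.$$

Now use (7) and $\Psi(r+\frac12)=\log(r+1)+O(1)$. Replacing $\sqrt p$ by $\sqrt{q+1}$ costs $O(1)$, and under the hypotheses of (11) replacing it by $\sqrt n$ costs $o(1)$. This proves (8) and (11).

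Next put $\alpha=\ell/(q+\ell)$. Each factor of $e_i$ is at most $(t+\ell/2)/(t+\ell-\frac12)\le1-\alpha/4$, and hence

$$e_i\le e^{-\alpha(i+r)/4}.\tag{13}$$

Using $c_{i+r}\le c_r$, we get $I^\ell_{p,q}\le c_{q+\ell}c_re^{-\alpha r/4}(1-e^{-\alpha/4})^{-1/2}$, which gives (10). For (9), split the sum in (6) at $X=\max(1/\alpha,r+1)$. Apply (7) to the first part. The second part is at most $C\sum_{i>X}e^{-\alpha i/4}/i\le C$.

Finally, under the hypotheses of (12) and for $i\le R\sqrt n$ with $R$ fixed,

$$e_i=e^{-(\ell/n)(i+r/2)}\big(1+O(n^{-1/2})\big).$$

The sum of $c_ic_{i+r}$ over this range is $O(\log n)$. By (13), the remaining terms contribute an amount that tends to zero as $R\to\infty$, uniformly for large $n$. Thus

$$\widehat I^\ell_{p,q}=\pi\sum_{i\ge0}c_ic_{i+r}e^{-(\ell/n)(i+r/2)}+o(1).$$

If $r/\sqrt n\to\varrho>0$, this converges as a Riemann sum to

$$\int_0^\infty\frac{e^{-\sigma(y+\varrho/2)}}{\sqrt{y(y+\varrho)}}\,dy=K_0(\sigma\varrho/2).$$

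If $r/\sqrt n\to0$, compare with (7) at $X=n/\ell$. The factor $e^{-r/2X}$ changes the sum by $o(1)$. Replacing the sharp cutoff by $e^{-i/X}$ adds, in the limit,

$$\int_0^1(e^{-y}-1)\frac{dy}y+\int_1^\infty e^{-y}\frac{dy}y=-\gamma.\qquad∎$$

The last ingredient is that $B_{p,k}$ is strictly convex in $k$ on each side of its peak at $k=p$.

**Lemma III.4.** *For all $p,k\ge0$,*

$$|B_{p,k+1}-B_{p,k}|\le\frac{C}{(|k-p|+1)\sqrt{\max(p,k)+1}}.\tag{14}$$

*For $k\ge1$ and $k\ne p$,*

$$B_{p,k+1}-2B_{p,k}+B_{p,k-1}\ge\frac{c}{(k-p)^2\sqrt{\max(p,k)}}.\tag{15}$$

*Proof.* Let $t,h$ be independent random variables with density $1/(\pi\sqrt{y(1-y)})$ on $(0,1)$. Beta integrals give $\mathbb E(1-t)^k=c_k$ and $\binom pi\mathbb E\,h^{p-i}(1-h)^i=c_ic_{p-i}$. Expanding $1-th=(1-h)+h(1-t)$ and using Lemma III.2, we find

$$B_{p,q}=\mathbb E\big[(1-t)^{q-p}(1-th)^p\big],\qquad p\le q .$$

Within this range, a forward difference in $q$ inserts a factor $-t$. A forward difference in $p$ replaces one factor $1-t$ by $t(1-h)$. It therefore suffices to prove, for $p,r\ge0$,

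$$\mathbb E\big[t(1-t)^r(1-th)^p\big]\le\frac{C}{(r+1)\sqrt{p+r+1}},$$

$$\mathbb E\big[t^2(1-h)^2(1-t)^r(1-th)^p\big]\ge\frac{c}{(r+1)^2\sqrt{p+r+1}} .$$

For the first inequality, the expectation of $(1-th)^p$ over $h$ is at most $C\min(1,(pt)^{-1/2})$. Combine this with $\mathbb E\,t(1-t)^r\le C(r+1)^{-3/2}$ and $\mathbb E\,t^{1/2}(1-t)^r\le C/(r+1)$.

For the second, restrict to the event

$$\frac1{4(r+1)}\le t\le\frac1{2(r+1)},\qquad h\le\frac{r+1}{2(p+r+1)}.$$

It has probability at least $c(p+r+1)^{-1/2}$, and on it the integrand is at least $c(r+1)^{-2}$. ∎

## IV. Catalogue of the Different $(m,n)$ Regimes

### A. All $(m,n)$: a uniform upper bound

We first show that few resonances with $\ell\gg\sqrt n$ can be unstable. They cannot simply be excluded, since modes of different components may be tuned into resonance at large $\ell$. Convexity limits how often this can happen.

**Proposition IV.1.** *There are absolute constants $L_0\ge2$ and $C$ such that, for $L\ge L_0$, $n\ge1$ and all $m$, $g_{jk}$, $a$, $b$,*

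$$\sum_{\ell\ge L\sqrt n}N_\ell\le C\Big(\sqrt{n/L}+\log(n+1)\Big).$$

*Proof.* By Lemma III.1(b), it suffices to count the $\ell\in[L\sqrt n,n]$ for which (5) fails. From (4),

$$R_{js}=g_{jj}a_j^2I^\ell_{n_j-\ell,n_j}+g_{12}a_{\bar j}^2\big(I^\ell_{p_{js},p_{\bar js}}+I^\ell_{p_{js},p_{\bar j,-s}}\big),\tag{16}$$

where terms that involve an absent label are omitted.

*Case 1: $d<\sqrt n$.* We show that $q_{js}+R_{js}<0$ for every label, which implies (5). We may assume $n\ge L^2$.

In (3), the larger index of every $B$ lies in $[n-\sqrt n,2n]$. Also $r_{js}\ge\ell/2$. Estimate (8) therefore gives

$$\widehat A_{n_j}\ge\log n-C,\qquad\widehat B_{m,n}\ge\log\frac n{d+1}-C,\qquad\widehat B_{n_k,n_j+s\ell}\le\log\frac n\ell+C\quad(k=1,2).$$

By (10), the first and third integrals in (16) satisfy $\widehat I\le C$. By (9), the second satisfies $\widehat I\le\log_+\frac n{\ell(d+1)}+C$.

The coefficient of $g_{jj}a_j^2$ in $\widehat q_{js}+\widehat R_{js}$ is thus at most $\log(n/\ell^2)+C$. The coefficient of $g_{12}a_{\bar j}^2$ is at most

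$$\max\Big(\log\frac{d+1}\ell,\ \log\frac n{\ell^2}\Big)+C .$$

Both are at most $C-\log L$, which is negative if $L_0$ is large.

*Case 2: $d\ge\sqrt n$.* Discard the at most $2\sqrt{n/L}+1$ values of $\ell$ with $|\ell-d|<\sqrt{n/L}$. For the remaining values,

$$\rho:=\min(\ell,|\ell-d|)\ge\max\big(1,\sqrt{n/L}\big).$$

Define

$$V_{js}(\ell)=n^{-1/2}\big(g_{jj}a_j^2\,\ell^{-2}+g_{12}a_{\bar j}^2\,r_{js}^{-2}\big).$$

By (3) and (15), the centered second difference of $q_{js}$ in $\ell$ is at least $cV_{js}(\ell)$ wherever it is defined. We claim that the radii are controlled by the same weight:

$$R_{js}\le C\Big(\frac n{L\rho}\Big)^2V_{js}.\tag{17}$$

Since $q+\ell\le2n$, estimate (10) implies $I^\ell_{p,q}\le Cn^{-1/2}(n/\ell r)^k$ for both $k=4$ and $k=6$.

For the first and third integrals in (16), $r$ equals $\ell$ or $r_{js}$, so $r\ge\rho$. Taking $k=4$ gives

$$I\le Cn^{-1/2}r^{-2}\Big(\frac{n^2}{\ell^2r}\Big)^2,\qquad\text{where}\quad\frac{n^2}{\ell^2r}\le\frac n{L\rho}.$$

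For the second integral, $r=d$. Put $z=\ell d/n\ge\ell/\sqrt n$, and note that $r_{js}\le d+\ell\le2z\sqrt n$. Taking $k=6$ gives

$$I\le Cn^{-1/2}r_{js}^{-2}\,nz^{-4}\le Cn^{-1/2}r_{js}^{-2}\Big(\frac{n^{3/2}}{\ell^2}\Big)^2,\qquad\text{where}\quad\frac{n^{3/2}}{\ell^2}\le\frac n{L\rho}.$$

This proves (17).

We now use an elementary fact. Suppose a sequence $f$ on an integer interval has second differences at least $h>0$. Then $|f|\le\eta$ holds at no more than $2+4\sqrt{\eta/h}$ points. Indeed, any three such points $\ell_1<\ell_2<\ell_3$ satisfy

$$\tfrac h2(\ell_2-\ell_1)(\ell_3-\ell_2)\le2\eta,$$

and we may take the first, a median one, and the last.

Fix $j,k$ and let $f=q_{j+}+q_{k-}$, defined for $\ell\le n_k$. Divide the remaining values of $\ell$ into the three ranges $\ell\le d/2$, $d/2<\ell<d$ and $\ell>d$. Subdivide each range into intervals on which $2^i\le\rho<2^{i+1}$.

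Such an interval has length at most $2^i$. On it, $\ell$ and all the $r_{js}$ are at least $2^i$, so they vary by at most a factor of two. Hence $V_{j+}+V_{k-}$ is comparable to a constant $V_*$ there.

On this interval $f$ has second differences at least $cV_*$. By (17), condition (5) can fail for $(j,k)$ only where $|f|\le C(n/(L2^i))^2V_*$. The factor $V_*$, which carries all the parameters, cancels in the count. There are therefore at most $C(1+n/(L2^i))$ failures in the interval. Summing over $\frac12\sqrt{n/L}<2^i\le n$ and over the four pairs $(j,k)$ proves the proposition. ∎

Take $L=L_0$ and use $N_\ell\le2$ for $\ell<L_0\sqrt n$. This gives our first main result.

**Theorem IV.2.** *There is an absolute constant $C$ such that $N(m,n)\le C\sqrt n$ for all $0\le m\le n$ and all positive $g_{11},g_{12},g_{22},a,b,\Omega$.*

### B. The scaling limit

From now on $g_{jk},a,b$ are fixed, $n\to\infty$, and $\ell=\lceil\sigma\sqrt n\rceil$. Then

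$$\frac{N(m,n)}{\sqrt n}=\int_0^\infty N_{\lceil\sigma\sqrt n\rceil}\,d\sigma .\tag{18}$$

The integrand is at most two. By Proposition IV.1, the range $\sigma>L$ contributes at most $CL^{-1/2}+o(1)$. We may therefore pass to the limit in (18) as soon as the integrand converges for almost every $\sigma$.

Define

$$F(\sigma)=\log\frac4{\sigma^2}-\gamma,\qquad K(\sigma)=K_0(\sigma^2/2),\qquad S(\sigma)=\begin{pmatrix}F&K\\K&F\end{pmatrix}.$$

We have $\Psi(\frac12)=-\gamma-\log4$, and $\Psi(r+\frac12)=\log r+o(1)$ as $r\to\infty$. Hence (11) and (12) give

$$2\widehat B_{n,n\pm\ell}-\widehat A_n\to F(\sigma),\qquad\widehat I^\ell_{n-\ell,n}\to K(\sigma).\tag{19}$$

The eigenvalues of $\mathrm{diag}(1,-1)S$ are $\pm\sqrt{F^2-K^2}$. The series for $K_0$ [8, 9.6.13] gives $K>F\,I_0(\sigma^2/2)$, where $I_0\ge1$ is the modified Bessel function. Since also $K>0$, we always have $K>F$.

The sum $F+K$ decreases strictly from $+\infty$ to $-\infty$. Its unique zero $\kappa$ solves

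$$K_0(\kappa^2/2)=\log(\kappa^2/4)+\gamma .\tag{20}$$

The tabulated values $K_0(1.4)\approx0.2437$ and $K_0(1.5)\approx0.2138$ [8] show that $1.67<\kappa<1.74$.

For $\sigma<\kappa$, the two eigenvalues are nonreal. For $\sigma>\kappa$, the matrix $S$ is negative definite, and the eigenvalues are real and simple. In that case the sign of $J$ on each eigenvector is opposite to the sign of the eigenvalue.

### C. $n-m\gg\sqrt n$

**Proposition IV.3.** *If $d/\sqrt n\to\infty$, then $N(m,n)=\kappa(\sqrt m+\sqrt n)+o(\sqrt n)$.*

*Proof.* By passing to subsequences, we may assume that $m/n\to\vartheta\in[0,1]$ and that $m$ is either constant or tends to infinity.

By (14), the terms of $\widehat q_{js}$ that contain $g_{12}$ are $O(\ell/d)=o(1)$. By (10), the entries of $\widehat Q_\ell$ that couple the two components are also $o(1)$.

If $\vartheta>0$, apply (19) at the levels $m$ and $n$ to obtain

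$$\widehat Q_\ell\to g_{11}a^2\vartheta^{-1/2}S(\sigma/\sqrt\vartheta)\ \oplus\ g_{22}b^2S(\sigma).$$

For $\sigma\notin\{\kappa\sqrt\vartheta,\kappa\}$, the product of $J$ with this limit is regular, because the sign of each real eigenvalue determines its signature. Lemma III.1(a) gives

$$N_\ell\to\mathbf 1_{\sigma<\kappa\sqrt\vartheta}+\mathbf 1_{\sigma<\kappa}.\tag{21}$$

If $\vartheta=0$, we show that the largest eigenvalue of the block of the first component tends to $-\infty$. When $m$ is constant, this block is eventually $1\times1$, and the claim follows from $B_{m,m+\ell}\to0$ and $A_m>0$. When $m\to\infty$, (8) and (10) give

$$\pi^{3/2}\sqrt m\,\big(2B_{m,m\pm\ell}-A_m+I^\ell_{m-\ell,m}\big)\le2\log_+\frac m\ell-\log m+C\to-\infty ,$$

with the terms that contain $m-\ell$ omitted if $\ell>m$. The claim follows again, since $n\ge m$. Lemma III.1(c) now yields (21) for $\sigma\neq\kappa$.

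In both cases (18) gives $N/\sqrt n\to\kappa(\sqrt\vartheta+1)$. ∎

### D. $n-m\ll\sqrt n$

**Proposition IV.4.** *If $d/\sqrt n\to0$, then $N(m,n)=\kappa\sqrt n+o(\sqrt n)$.*

*Proof.* Put $T=\log\ell-\Psi(d+\frac12)$, which tends to $+\infty$. Equations (11) and (12) give

$$\widehat B_{n_{\bar j},n_j+s\ell}-\widehat B_{m,n}=-T+o(1),$$

$$\widehat I^\ell_{p_{1s},p_{2s}}=F+T+o(1),\qquad\widehat I^\ell_{p_{1s},p_{2,-s}}=K+o(1).$$

Let $G=(g_{jk}a_ja_k)$. Together with (19), these relations give

$$\widehat Q_\ell=G\otimes S(\sigma)-g_{12}T\begin{pmatrix}b^2&-ab\\-ab&a^2\end{pmatrix}\otimes\mathrm{Id}+o(1).$$

Rotate the component index to the orthonormal basis formed by $e=(a,b)/\sqrt{a^2+b^2}$ and $e^\perp$. This rotation commutes with $J$.

The $e^\perp$ block is $-g_{12}(a^2+b^2)T\,\mathrm{Id}+O(1)$, and the off-diagonal block is bounded. The $e$ block converges to $\langle Ge,e\rangle S(\sigma)$, with $\langle Ge,e\rangle>0$. Lemma III.1(c) gives $N_\ell\to\mathbf 1_{\sigma<\kappa}$ for $\sigma\ne\kappa$, and (18) completes the proof. ∎

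Thus, on this scale, the coupling suppresses the out-of-phase instabilities and only the in-phase ones survive.

### E. $n-m\sim\delta\sqrt n$

Let $d/\sqrt n\to\delta\in(0,\infty)$, and set $\varrho_{1+}=\varrho_{2-}=|\delta-\sigma|$ and $\varrho_{1-}=\varrho_{2+}=\delta+\sigma$. For $\sigma\ne\delta$, equations (11) and (12) give $\widehat Q_\ell\to\mathsf Q(\sigma)$, where

$$\begin{aligned}\mathsf Q_{js,js}&=g_{jj}a_j^2F(\sigma)+g_{12}a_{\bar j}^2\log(\delta/\varrho_{js}),&\mathsf Q_{j+,j-}&=g_{jj}a_j^2K(\sigma),\\ \mathsf Q_{1s,2s}&=g_{12}ab\,K_0(\sigma\delta/2),&\mathsf Q_{1s,2(-s)}&=g_{12}ab\,K_0(\sigma\varrho_{1s}/2).\end{aligned}\tag{22}$$

**Proposition IV.5.** *In this regime $N(m,n)=\kappa_\delta\sqrt n+o(\sqrt n)$, where*

$$\kappa_\delta=\int_0^\infty\nu\big(J\mathsf Q(\sigma)\big)\,d\sigma\in(0,\infty).\tag{23}$$

*Proof. Convergence.* By Lemma III.1(a) and (18), it suffices to show that $J\mathsf Q$ has simple eigenvalues for almost every $\sigma$. The discriminant $\Delta(\sigma)$ of its characteristic polynomial is analytic on $(0,\delta)$ and on $(\delta,\infty)$. We show that it is not identically zero on either interval.

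As $\sigma\to\infty$, the off-diagonal entries of $\mathsf Q$ decay exponentially and its diagonal entries tend to $-\infty$. Moreover, for some constants $C_1,C_2$,

$$\mathsf Q_{1s,1s}-\mathsf Q_{2s,2s}=C_1\log\sigma+C_2+s\,g_{12}(a^2+b^2)\frac\delta\sigma+O(\sigma^{-2}).$$

The diagonal entries of $J\mathsf Q$ are therefore separated by at least a constant times $1/\sigma$. Its Gershgorin discs are eventually disjoint, so $\Delta\not\equiv0$ on $(\delta,\infty)$. Also, $\mathsf Q$ is negative definite for large $\sigma$, so the integral in (23) is finite.

Near $\sigma=\delta$, the series for $K_0$ shows that every entry has the form $f_1+f_2\log|\sigma-\delta|$, with $f_1,f_2$ analytic across $\delta$. Hence $\Delta$ is a polynomial in $\log|\sigma-\delta|$ with analytic coefficients. If it vanished identically to the left of $\delta$, comparing orders of growth would force every coefficient to vanish. It would then vanish to the right of $\delta$ as well, which is impossible.

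*Positivity.* For $\sigma>\delta$ define

$$\Lambda(\sigma)=\min_{\omega\in\mathbb R}\lambda_{\max}\big(\mathsf Q(\sigma)-\omega J\big).$$

Since $J$ is indefinite, the minimum is attained and $\Lambda$ is continuous. For large $\sigma$ we have $\Lambda<0$.

Let $\xi$ have entries $1/\sqrt2$ at $(1,+)$ and $(2,-)$ and zeros elsewhere. It is $J$-neutral, so $\Lambda\ge\langle\mathsf Q\xi,\xi\rangle$. By (22), the right side tends to $+\infty$ as $\sigma\downarrow\delta$. Thus $\Lambda$ has a smallest zero $\sigma_0>\delta$ and is positive on $(\delta,\sigma_0)$. Let $\omega_0$ be a minimizer at $\sigma_0$. Then $\omega_0$ is an eigenvalue of $J\mathsf Q(\sigma_0)$.

All off-diagonal entries of $\mathsf Q(\sigma_0)-\omega_0J$ are positive. By the Perron–Frobenius theorem, its largest eigenvalue, zero, is simple. The other three eigenvalues of $\mathsf Q(\sigma)-\omega J$ therefore remain negative for real $(\sigma,\omega)$ near $(\sigma_0,\omega_0)$. For $\sigma<\sigma_0$, the largest is at least $\Lambda(\sigma)>0$.

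It follows that, for $\sigma$ slightly less than $\sigma_0$, the matrix $J\mathsf Q(\sigma)$ has no real eigenvalue near $\omega_0$. By continuity it has some eigenvalue near $\omega_0$, which must be nonreal. Hence $\nu\ge1$ on an interval, and $\kappa_\delta>0$. ∎

### F. Summary of the spectral stability results

**Theorem IV.6.** *Fix positive $g_{11},g_{12},g_{22},a,b$. Along any sequence of states with $m\le n$, $n\to\infty$ and $(n-m)/\sqrt n\to\delta\in[0,\infty]$,*

$$N(m,n)=o(\sqrt n)+\begin{cases}\kappa\sqrt n,&\delta=0,\\ \kappa_\delta\sqrt n,&0<\delta<\infty,\\ \kappa(\sqrt m+\sqrt n),&\delta=\infty,\end{cases}$$

*where $\kappa$ is given by (20) and $\kappa_\delta>0$ by (23). Consequently, there are $c_*>0$ and $n_0$, depending only on the couplings and on $a/b$, such that*

$$c_*\sqrt n\le N(m,n)\le C\sqrt n\qquad\text{for all }n\ge n_0\text{ and }0\le m\le n.$$

*In particular, only finitely many states $(m,n)$ are spectrally stable near the linear limit.*

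*Proof.* The asymptotics are Propositions IV.3–IV.5, and the upper bound is Theorem IV.2. If the lower bound failed, there would be a sequence with $n\to\infty$ and $N/\sqrt n\to0$. It would have a subsequence in one of the three regimes, and in each of them $\liminf N/\sqrt n>0$. The lower bound uses only $\nu(M_\ell)$ for regular $M_\ell$, so it is unchanged when $a$ and $b$ are scaled by a common factor. ∎

*Remark 1.* The proofs also locate the instabilities. For $\delta=\infty$ and $\ell/\sqrt n\to\sigma<\kappa$, the second component produces a quartet near $\lambda=\pm\mathrm i\ell\Omega$. To first order in $\epsilon$, its growth rate is

$$\epsilon\,g_{22}b^2\,\frac{\beta}{\pi^{3/2}\sqrt n}\Big(\sqrt{K(\sigma)^2-F(\sigma)^2}+o(1)\Big).$$

For $\delta=0$, the same formula holds with $g_{22}b^2$ replaced by $\langle Ge,e\rangle$.

*Remark 2.* The lower bound cannot be uniform in $a/b$. For $m=0$ and $b/a\to0$,

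$$a^{-2}M_\ell\to\mathrm{diag}\big(g_{11}(2c_\ell-1),\ g_{12}(c_{n+\ell}-c_n),\ -g_{12}(c_{n-\ell}-c_n)\big).$$

The last two entries differ because $c_k$ is strictly convex. For fixed $n$, the first and last entries differ for every $1\le\ell\le n$, except at finitely many values of $g_{12}/g_{11}$. Away from those values, Lemma III.1(a) gives $N(0,n)=0$ when $b/a$ is small enough.

*Remark 3.* The threshold $\kappa\sqrt n$ can be compared with the one-component data in Table II of [3]. For $n=2,\dots,6$, the largest unstable $\ell$ reported there is $2,3,3,4,4$. These are the integers nearest to $\kappa\sqrt n$.

## V. Conclusions & Future Challenges

The Hamiltonian-Krein index of the states $(m,n)$ grows linearly with the node numbers, but the number of instabilities realized near the linear limit grows only like $\sqrt n$. The upper bound holds for all positive couplings and amplitudes, and its order is attained for every fixed choice of them. The leading constant is independent of the mixture, except in the crossover window $n-m\asymp\sqrt n$.

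Several questions remain open. We have not made $C$ or $n_0$ explicit, so the finite list of stable states of a given mixture is still to be determined. The admissible range of $\epsilon$ depends on $(m,n)$, and it would be useful to know how long the square-root law persists as the amplitude grows. Finally, with three or more components, groups of nearly equal node numbers can resonate with distant ones. That situation would require a matrix version of the convexity argument in Proposition IV.1.
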